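\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\dd}{{\rm d}}
\newcommand{\ee}{{\rm e}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\sdet}{sdet}

\begin{document}

\title{Semiclassical Theory for Parametric Level Correlations
in the Three Dyson Classes at All Times}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The parametric form factor $K(\tau)$ compares the spectra of a chaotic system before and after a perturbation. We sum its periodic-orbit expansion in closed form for the orthogonal, unitary and symplectic classes, including the oscillatory series which is needed beyond the Heisenberg time. The perturbation may produce phase jumps of any size as well as Gaussian phase fluctuations. Given the semiclassical diagram rules, the sum is exactly the form factor of parametric random-matrix theory at all times.
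\end{abstract}

\section{Introduction}

The level correlations of a classically chaotic system are expected to follow random-matrix theory (RMT)\cite{BGS}. The relevant ensemble is orthogonal ($\beta=1$), unitary ($\beta=2$) or symplectic ($\beta=4$), according to the behavior under time reversal. For a single spectrum, the periodic-orbit account of the form factor $K(\tau)$ is well developed. The first term in the scaled time $\tau$ is due to Berry\cite{BERRY}, the second to Sieber and Richter\cite{SR}, and the full series to M\"uller et al.\cite{M05}. Times beyond the Heisenberg time were reached by combining a generating function with the Riemann--Siegel lookalike formula\cite{H07,KM,M09}. Braun extended this method to spin $1/2$\cite{BRAUN}.

Less is known about the correlation between two spectra at different values of a parameter, for which the RMT prediction is also available\cite{SA}. Nagao et al.\cite{N07} and Kuipers and Sieber\cite{KS} summed the series for $\beta=2$ and $\tau<1$. For $\beta=1$, agreement was checked through the seventh order\cite{KS}. For $\beta=4$, with a perturbation acting on the spin, it was checked through the third order\cite{NS}. All these works assume Gaussian fluctuations, which excludes perturbations of finite rank. For a point scatterer, low orders were obtained in \cite{SIEBER}. The extension to long times was posed as a problem in \cite{KS,BRAUN}. Later work on symmetry crossovers\cite{SNMB} and on higher correlation functions\cite{MN} concerns a single spectrum, and to our knowledge the parametric problem has remained open.

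Here we remove the restrictions on the order, on the time and on the Gaussian form of the fluctuations, in all three classes. As in the works cited, the diagram rules of periodic-orbit theory are assumptions, and we do not prove them for an individual Hamiltonian. What we prove is that their sum equals the RMT prediction.

In \S 2 we recall that prediction. In \S 3 the diagram rules and the main result are stated. The non-oscillatory series is summed in \S 4 by means of an integral formula for the number of orbit-pair structures, which is proved in \S 5. The oscillatory series is summed in \S 6.

\section{The Random-Matrix Prediction}

The following constants are used throughout. Note that $p=\kappa q$.
\begin{equation}
\begin{array}{c|cccccc}
\beta & \kappa=2/\beta & p & q & c & d & \rho\\ \hline
1 & 2 & 2 & 1 & 1/2 & 2 & 1\\
2 & 1 & 1 & 1 & 1 & 1 & 1\\
4 & 1/2 & 1 & 2 & 1/8 & 2 & -1/2
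\end{array}
\end{equation}
For positive variables $x=(x_1,\dots,x_p)$ and $y=(y_1,\dots,y_q)$ we put
\begin{align}
\pi_l(x,y)&=\frac1\kappa\sum_i x_i^l-\sum_j(-y_j)^l,\\
w(x,y)&=\frac{\prod_{i<i'}|x_i-x_{i'}|^{2/\kappa}\prod_{j<j'}|y_j-y_{j'}|^{2\kappa}}
{\prod_{i,j}(x_i+y_j)^2}\prod_i x_i^{1/\kappa-1}\prod_j y_j^{\kappa-1},\\
W(x,y)&=w(x,y)\prod_i(1+x_i)^{1/\kappa-1}\prod_j(1-y_j)^{\kappa-1}.
\end{align}
The weight $W$ is the radial measure of Efetov's sigma model\cite{EFETOV}.

Since $w$ is homogeneous of degree $-p-q$, separating the scale $t=\pi_1$ gives
\begin{equation}
\label{mu}
c\,w\,\dd x\,\dd y=\dd\mu\,\frac{\dd t}{t},\qquad \int\dd\mu=\kappa,
\end{equation}
where $\dd\mu=c\,w\,\delta(1-\pi_1)\,\dd x\,\dd y$. The value of the total mass is immediate for $\beta=2$. For $\beta=1$ the substitution $x_i=y\tan^2\phi_i$ yields
\[
\int w\,\delta(1-\pi_1)\,\dd x\,\dd y
=4\int_0^{\pi/2}\!\!\int_0^{\pi/2}|\sin^2\phi_1-\sin^2\phi_2|\,\dd\phi_1\dd\phi_2=4,
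\]
and for $\beta=4$ the same integral appears with $x$ and $y$ exchanged.

Let $U$ be drawn from a circular ensemble with $N$ eigenvalues, Kramers pairs being counted once. We let $U$ perform Dyson's Brownian motion\cite{DYSON} for a scaled time $\eta\ge0$. We then multiply it on both sides by $\Gamma^{1/2}$, where
\[
\Gamma={\rm diag}(z_1,\dots,z_\nu,1,\dots,1),\qquad z_m=\ee^{i\varphi_m},
\]
with real $\varphi_m$, and call the result $U'$. The form factor is the limit of $N^{-1}\langle\tr U'^{\,n}\,\tr U^{-n}\rangle$ as $N\to\infty$ with $n/N\to\tau>0$. It is given by
\begin{equation}
\label{krm}
K_{\rm RM}(\tau)=c\,\tau^2\int_{X_i>0}\dd X\int_{0<Y_j<1}\dd Y\;W\,\Phi\;\delta(\tau-\pi_1),
\end{equation}
where all functions are taken at $(X,Y)$ and
\begin{equation}
\label{phi}
\Phi(X,Y)=\ee^{-\eta(\pi_1+\pi_2)}\prod_{m=1}^{\nu}
\frac{\prod_j\,[1+(z_m-1)Y_j]}{\prod_i\,[1+(1-z_m)X_i]^{1/\kappa}}.
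\end{equation}
For $\beta=4$ the singular point $\tau=1$ is always excluded.

We claim no novelty for (\ref{krm}). For $\nu=0$ it is the result of \cite{SA}, and perturbations of finite rank were studied in \cite{SMS}. In the present parametrization it follows by expanding $\tr U^n$ in Jack polynomials $P_\lambda$ with parameter $\kappa$, which are orthogonal in the circular ensemble. Only partitions $\lambda$ within the union of the first $p$ rows and the first $q$ columns occur. With $X_i=\kappa\lambda_i/N$ and $Y_j=\lambda'_j/N$, their weights tend to the measure $c\tau^2W\delta(\tau-\pi_1)$\cite{HA}. The Brownian motion multiplies $P_\lambda$ by
\[
\exp\Big[-\frac{\eta}{N^2}\sum_i\lambda_i(\kappa\lambda_i+N+1-2i)\Big]\to\ee^{-\eta(\pi_1+\pi_2)},
\]
which fixes the scale of $\eta$. The product formula for spherical functions\cite{MAC} gives the further factor $P_\lambda(\Gamma)/P_\lambda(1)$. By the theorem of Okounkov and Olshanski\cite{OO}, this ratio tends to the product in (\ref{phi}).

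\section{Periodic-Orbit Theory with Phase Noise}

Time is measured in units of the Heisenberg time $T_H$ of the distinct levels. Along an orbit segment of duration $t$, the perturbation produces an additional phase $\theta$. We model it as a process with independent increments,
\begin{equation}
\label{psi}
\langle\ee^{ik\theta}\rangle=\ee^{-t\psi_k},\qquad
\psi_k=\eta k^2+\sum_{m=1}^{\nu}(1-z_m^k).
\end{equation}
The first term is the white noise of \cite{N07,KS}. Each further term describes jumps by $\varphi_m$, which occur on average once per Heisenberg time. This is the rate at which a single Planck cell is visited. Similar weights are known from tunnel barriers\cite{WHITNEY}. All segments in one encounter feel the same noise, and for $\beta=1,4$ the noise is even under time reversal.

Following \cite{M09}, we consider
\[
Z=\Big\langle\frac{\Delta_C\Delta_D}{\Delta_A\Delta_B}\Big\rangle,
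\]
where $\Delta_a$ is a spectral determinant at the energy $E+i\hbar s_a/T_H$. The labels $A,C$ refer to the perturbed system and $B,D$ to the unperturbed one. To each label we assign $s_a$, a charge $e_a$ and a sign $\varepsilon_a$:
\begin{equation}
\begin{array}{c|cccc}
a&A&B&C&D\\ \hline
s_a&s+\delta_1&-\delta_2&s&0\\
e_a&1&0&1&0\\
\varepsilon_a&1&1&-1&-1
\end{array}
\end{equation}
Each level is $q$-fold degenerate. Writing $[\delta_1\delta_2]$ for the coefficient of $\delta_1\delta_2$, one has
\begin{equation}
\label{laplace}
q^{-2}[\delta_1\delta_2]Z=\frac14+\int_0^\infty\ee^{-s\tau}K(\tau)\,\dd\tau.
\end{equation}
The Riemann--Siegel lookalike formula\cite{KM,M09} gives
\begin{equation}
\label{rs}
Z=\ee^{-q(\delta_1+\delta_2)/2}\Big\{Z[AC|BD]+\Big(\ee^{-s}\prod_m z_m\Big)^q Z[AD|BC]\Big\}.
\end{equation}
The factor $\prod_m z_m$ arises because the mean phase per Heisenberg time shifts the smooth staircase of distinct levels by $\sum_m\varphi_m/2\pi$. The quantity $Z[I|J]$ is a sum over diagrams in which every original orbit carries a label from $I$ and every partner orbit a label from $J$.

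A diagram has $v_l$ encounters with $l\ge2$ segments, hence $V=\sum_l v_l$ encounters and $L=\sum_l lv_l$ loops. An $l$-encounter has $2l$ ports, which its original and partner segments join alternately into a $2l$-gon. The loops form a pairing of all $2L$ ports. For $\beta=2$ each loop must join an exit to an entrance, while for $\beta=1,4$ every pairing is allowed. We keep the ports numbered and divide by the number of renumberings,
\[
{\cal A}(\vec v)=\prod_l(dl)^{v_l}v_l!.
\]
A loop with labels $a,a'$ is damped at a rate $m_{aa'}$, and an encounter with segment labels $a_i,a_i'$ at a rate $\omega$, where
\begin{equation}
\label{rates}
m_{aa'}=s_a-s_{a'}+\psi_{e_a-e_{a'}},\qquad
\omega=\sum_{i=1}^l(s_{a_i}-s_{a_i'})+\psi_k,
\end{equation}
with $k=\sum_i(e_{a_i}-e_{a_i'})$. The usual integrations give a factor $1/m_{aa'}$ for each loop and $-\omega$ for each encounter. Including the diagonal factor, we have
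\begin{equation}
\label{rules}
Z[I|J]=\prod_{a\in I,\,a'\in J}m_{aa'}^{-d\varepsilon_a\varepsilon_{a'}}
\sum_{\vec v}\frac{\rho^{L-V}}{{\cal A}(\vec v)}
\sum_{\substack{\rm pairings\\ \rm labels}}\ \prod_{\rm orbits}(\pm d\varepsilon_a)\,
\frac{\prod_{\rm enc}(-\omega)}{\prod_{\rm loops}m_{aa'}}.
\end{equation}
The empty diagram contributes $1$ to the sum. The lower sign applies only for $\beta=4$, where it combines with $\rho^{L-V}$ to form the spin factor\cite{M05,BRAUN}. For $\psi=0$ these are the rules of \cite{M09,BRAUN}.

We expand in $1/s$ at fixed $\psi$. Each power receives contributions from finitely many diagrams, because a diagram is homogeneous of degree $V-L$ in $(s,\delta_1,\delta_2,\psi)$. Termwise inversion of (\ref{laplace}) then defines
\begin{equation}
K_{\rm PO}(\tau)=K^{(1)}(\tau)+\Theta(\tau-q)K^{(2)}(\tau).
\end{equation}
Here $\Theta$ is the step function, $K^{(1)}$ is a power series in $\tau$ coming from $Z[AC|BD]$, and $K^{(2)}$ is a power series in $\tau-q$ coming from $Z[AD|BC]$.

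In $Z[AC|BD]$, the label sum is of order $\delta_1$ for each original orbit and of order $\delta_2$ for each partner. Only diagrams with one orbit of each kind therefore contribute to $K^{(1)}$, and their label sum produces $\delta_1\delta_2\,\partial_s^2$. Let $M(\vec v)$ be the number of such pairings. A structure in the sense of \cite{M05} is such a diagram, up to renumbering, with one of the $dL$ choices of a starting point and an admissible direction on the original orbit. The number of structures is thus
\begin{equation}
\label{nm}
N(\vec v)=dL\,M(\vec v)/{\cal A}(\vec v).
\end{equation}
Since $d/q^2=\kappa$, we obtain
\begin{equation}
\label{k1}
K^{(1)}(\tau)=\kappa\tau\ee^{-\psi_1\tau}
+\kappa\tau^2\sum_{\vec v\ne0}\rho^{L-V}\frac{N(\vec v)}{L!}
\prod_{l\ge2}(-l\partial_\tau-\psi_l)^{v_l}\big[\tau^{L-1}\ee^{-\psi_1\tau}\big].
\end{equation}
For $\psi_l=\eta l^2$ and $\beta=1,2$ this is the series of \cite{N07,KS}.

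We shall see that both series converge near their centers and continue analytically along the real axis to the right. The one exception is $K^{(1)}$ for $\beta=4$, which meets a branch point at $\tau=1$. Beyond that point we take the mean of its boundary values from above and below. This prescription is part of the rules, and plays the role of the Borel summation in \cite{BRAUN}.

\medskip
\noindent{\bf Main result.} {\it With these rules, for $\beta=1,2,4$, every $\eta\ge0$ and all $z_1,\dots,z_\nu$ on the unit circle,
\begin{equation}
\label{main}
K_{\rm PO}(\tau)=K_{\rm RM}(\tau)
\end{equation}
for all $\tau>0$, with $\tau\neq1$ if $\beta=4$.}

\section{Non-oscillatory Contributions}

In \S 5 we prove the integral formula
\begin{equation}
\label{key}
\kappa\,\rho^{L-V}\frac{N(\vec v)}{L!}
=\int\dd\mu\,\prod_{l\ge2}\frac{1}{v_l!}\Big(\frac{\pi_l}{l}\Big)^{v_l}.
\end{equation}
Since the integrand factorizes over the encounters, it allows us to sum (\ref{k1}) for an arbitrary sequence $\psi_l$ of at most exponential growth.

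We insert (\ref{key}) into (\ref{k1}). By (\ref{mu}), the diagonal term supplies the missing summand $\vec v=0$, so that
\[
\frac{K^{(1)}(\tau)}{\tau^2}=\sum_{\vec v}\int\dd\mu\,
\prod_{l\ge2}\frac{\pi_l^{v_l}}{v_l!}\Big(-\partial_\tau-\frac{\psi_l}{l}\Big)^{v_l}
\big[\tau^{L-1}\ee^{-\psi_1\tau}\big].
\]
At each point of the simplex $\pi_1=1$ define
\[
h(t)=\sum_{l\ge2}\pi_lt^l,\qquad
f(t)=\frac1t\exp\Big[-\sum_{l\ge1}\frac{\psi_l\pi_l}{l}\,t^l\Big].
\]
We expand the binomials and collect the terms with $k$ derivatives. Cauchy's formula on the circle $|t-\tau|=|\tau|/2$ then gives
\begin{equation}
\label{lagrange}
\frac{K^{(1)}(\tau)}{\tau^2}
=\int\dd\mu\sum_{k\ge0}\frac{(-\partial_\tau)^k}{k!}\big[h(\tau)^kf(\tau)\big]
=\int\dd\mu\oint\frac{\dd t}{2\pi i}\,\frac{f(t)}{t-\tau+h(t)}.
\end{equation}

To justify these steps, note that $|\pi_l|\le4\cdot2^l$ on the simplex. On the circle we thus have $\sum_{l\ge2}|\pi_lt^l|=O(|\tau|^2)$. The absolute values of all terms with $k$ derivatives add up to at most $C_0|\tau|^{-1}(C_0|\tau|)^k$, with a constant $C_0$. Hence (\ref{k1}) converges absolutely and uniformly for small complex $\tau$, and so does its Taylor series.

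By Rouch\'e's theorem, the circle encloses exactly one root $t_*$ of $t+h(t)=\tau$, and $t_*$ is real for real $\tau$. The residue is $f(t_*)/(1+h'(t_*))$, as in Lagrange's inversion formula. For small $\tau>0$ it equals $\int\dd t\,f(t)\,\delta(\tau-t-h(t))$. Using (\ref{mu}) again, we find
\begin{equation}
\label{general}
K^{(1)}(\tau)=c\,\tau^2\int\dd x\,\dd y\;w\;
\delta\Big(\tau-\sum_{l\ge1}\pi_l\Big)\exp\Big[-\sum_{l\ge1}\frac{\psi_l\pi_l}{l}\Big],
\end{equation}
where $(x,y)$ ranges over small positive values.

We now substitute
\[
x_i=\frac{X_i}{1+X_i},\qquad y_j=\frac{Y_j}{1-Y_j}.
\]
Collecting the powers of $1+X_i$ and $1-Y_j$ with the help of $p=\kappa q$, we get $w(x,y)\,\dd x\,\dd y=W(X,Y)\,\dd X\,\dd Y$. The sums in (\ref{general}) become
\begin{gather*}
\sum_{l\ge1}\pi_l(x,y)=\pi_1(X,Y),\qquad
\sum_{l\ge1}l\,\pi_l(x,y)=(\pi_1+\pi_2)(X,Y),\\
\sum_{l\ge1}\frac{1-z^l}{l}\,\pi_l(x,y)
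=\frac1\kappa\sum_i\ln[1+(1-z)X_i]-\sum_j\ln[1+(z-1)Y_j].
\end{gather*}
For the noise (\ref{psi}), the exponential in (\ref{general}) is therefore $\Phi(X,Y)$. This shows that $K^{(1)}=K_{\rm RM}$ for small $\tau$, and in particular to all orders.

In order to reach larger times we rescale the integration variables:
\begin{equation}
\label{cont}
K^{(1)}(\tau)=\tau\int\dd\mu\,\prod_i(1+\tau x_i)^{1/\kappa-1}
\prod_j(1-\tau y_j)^{\kappa-1}\,\Phi(\tau x,\tau y).
\end{equation}
We have ${\rm Re}\,[1+(1-z_m)\tau x_i]\ge1$ for $\tau>0$. For $\beta=1,2$, the expression (\ref{cont}) is thus analytic near the whole positive axis. It equals (\ref{krm}) with the restriction $Y<1$ removed.

For $\beta=4$ it is analytic near the positive axis except on the cut $\tau\ge1$. The boundary values at $\tau>1$ exist by dominated convergence. Indeed, $\prod_j|1-\tau y_j|^{-1/2}$ is bounded near the vertices $y_j=1$ of the simplex, and elsewhere the full density is bounded by a multiple of $\prod_j|y_j(1-\tau y_j)|^{-1/2}$. Each $Y_j=\tau y_j>1$ contributes a phase $i$ on one side of the cut and $-i$ on the other. In the mean, the region with exactly one $Y_j>1$ cancels, and the region with both $Y_j>1$ has the sign $-1$.

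In all three classes we have therefore found
\begin{equation}
\label{k1final}
K^{(1)}(\tau)=K_{\rm RM}(\tau)-(-1)^dR(\tau),
\end{equation}
where
\begin{equation}
R(\tau)=c\,\tau^2\int_{X_i>0}\dd X\int_{Y_j>1}\dd Y\;|W|\,\Phi\;\delta(\tau-\pi_1).
\end{equation}
The remainder $R$ vanishes for $\tau\le q$. For $\tau>q$, scaling $X_i$ and $Y_j-1$ by $\tau-q$ shows that $R$ is $(\tau-q)^{2d-1}$ times a function analytic near $[q,\infty)$. In \S 6 we prove that
\begin{equation}
\label{k2final}
K^{(2)}(\tau)=(-1)^dR(\tau)
\end{equation}
as power series in $\tau-q$. This gives the convergence and continuation of $K^{(2)}$, and together with (\ref{k1final}) it gives the main result (\ref{main}).

For example, for $\beta=2$ and $\nu=0$ we obtain $\ee^{-\eta\tau}\sinh(\eta\tau^2)/(\eta\tau)$ when $\tau<1$, as in \cite{N07,KS}, and $\ee^{-\eta\tau^2}\sinh(\eta\tau)/(\eta\tau)$ when $\tau>1$. For $\beta=2$, $\eta=0$ and $\nu=1$ we obtain $\tau-\tau\ln[1+(1-z_1)\tau]$ when $\tau<1$.

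\section{An Integral Formula for $N(\vec v)$}

For $\beta=2$, (\ref{key}) is Boccara's formula\cite{BOCCARA}. It is equivalent to the formula of J\"urgen M\"uller, which was verified in \cite{N07} by partial integration of a recursion relation. We follow the same strategy, with the loop equation of Wishart matrices as the recursion. Related recursions appear in \cite{M05,KV}. We first take $\beta=1,2$, so that $d=\kappa$.

Let $G$ be an $n_1\times n_2$ matrix of independent centered Gaussians of unit variance, real for $d=2$ and complex for $d=1$. Put $T_l=\tr(GG^\dagger)^l$. By Wick's theorem, $\langle\prod_lT_l^{v_l}\rangle$ is a sum over the pairings of \S 3, with a factor $n_1$ for each original orbit and $n_2$ for each partner. Let $M(F)$ denote the coefficient of $n_1n_2$ in $\langle F\rangle$, where $F$ is a polynomial in $T_1,T_2,\dots$. Then $M(\vec v)=M(\prod_lT_l^{v_l})$ and $M(T_1)=1$.

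For $l\ge1$ the vector field $(GG^\dagger)^lG$ has the divergence
\[
(n_1+n_2)T_l+\sum_{j=1}^{l-1}T_jT_{l-j}+(d-1)\,l\,T_l,
\]
and for $l=0$ its divergence is $n_1n_2$. The last term above comes from the $l$ factors $G^\dagger$, which are differentiated only in the real case. The derivative of $T_k$ along the field is $dk\,T_{k+l}$. Moreover, the average of a nonconstant monomial is divisible by $n_1n_2$, so the term with $n_1+n_2$ does not contribute to $M$. Gaussian partial integration now yields
\begin{equation}
\label{rec}
M(T_{l+1}F)=M\Big(\sum_{j=1}^{l-1}T_jT_{l-j}F+(d-1)\,l\,T_lF
+d\sum_kk\,T_{k+l}\frac{\partial F}{\partial T_k}\Big).
\end{equation}
Here $F$ is a monomial, $l\ge0$ and $l+\deg F\ge1$, with $\deg T_k=k$. Since (\ref{rec}) lowers the degree by one, it determines $M$ from $M(T_1)=1$.

We claim that on nonconstant monomials $M$ coincides with
\begin{equation}
\label{mtilde}
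\tilde M(F)=\frac{c}{d^2}\int\dd x\,\dd y\;w\,\ee^{-\pi_1}F\big|_{T_l=d\pi_l}.
\end{equation}
By (\ref{mu}) the integral converges and $\tilde M(T_1)=1$. It remains to check (\ref{rec}).

Denote the variables $x_i$ and $-y$ collectively by $u_\alpha$. Assign the weight $g_\alpha=1$ to each $x_i$ and $g_\alpha=-d$ to $-y$. Then $\sum_\alpha g_\alpha=0$ and
\[
T_l=\sum_\alpha g_\alpha u_\alpha^l,\qquad
w=\prod_{\alpha<\alpha'}|u_\alpha-u_{\alpha'}|^{2g_\alpha g_{\alpha'}/d}
\prod_\alpha|u_\alpha|^{g_\alpha^2/d-1}.
\]
Differentiation gives
\begin{align}
\frac1w\sum_\alpha\frac{\partial(u_\alpha^{l+1}w)}{\partial u_\alpha}
&=\sum_\alpha\Big(l+\frac{g_\alpha^2}{d}\Big)u_\alpha^l
+\frac1d\sum_{\alpha\ne\alpha'}g_\alpha g_{\alpha'}\sum_{j=0}^lu_\alpha^ju_{\alpha'}^{l-j}\nonumber\\
&=\frac1d\sum_{j=1}^{l-1}T_jT_{l-j}+\frac ld\sum_\alpha(d-g_\alpha^2)u_\alpha^l.
\end{align}
Both weights satisfy $d-g_\alpha^2=(d-1)g_\alpha$, so the last sum is $(d-1)T_l$. The operator ${\cal D}=\sum_\alpha u_\alpha^{l+1}\partial/\partial u_\alpha$ sends $T_k$ to $kT_{k+l}$. Hence (\ref{rec}) for $\tilde M$ is precisely the identity
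\begin{equation}
\label{div}
\int\dd x\,\dd y\,\sum_\alpha\frac{\partial}{\partial u_\alpha}
\Big(u_\alpha^{l+1}\,w\,\ee^{-T_1/d}F\Big)=0.
\end{equation}

We must show that the singularities of $w$ give no boundary terms. Let $\chi$ be a smooth function which vanishes near $0$ and equals $1$ on $[1,\infty)$. Insert $\prod_\ell\chi(|\ell|/\epsilon)$ inside the derivative, where $\ell$ runs over the linear forms $u_\alpha$ and $x_i-x_{i'}$ with $i<i'$. The modified integral vanishes. Each ${\cal D}\ell/\ell$ is a homogeneous polynomial of degree $l$. The terms containing $\chi'$ are therefore bounded, uniformly in $\epsilon$, by a multiple of $w\,\ee^{-\pi_1}\pi_1^{\,l+\deg F}$. This bound is integrable by (\ref{mu}), and the terms tend to zero pointwise as $\epsilon\to0$. Thus (\ref{div}) holds and $M=\tilde M$.

The integration over the scale in (\ref{mtilde}) gives $(L-1)!$. Substitution into (\ref{nm}) proves (\ref{key}) for $\beta=1,2$.

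For $\beta=4$ the numbers $N(\vec v)$ are those of $\beta=1$. Marking the class by a superscript, we have
\[
w^{(4)}(x,y)=w^{(1)}(y,x),\qquad \pi_l^{(4)}(x,y)=2(-1)^{l-1}\pi_l^{(1)}(y,x).
\]
On passing from $\beta=1$ to $\beta=4$, the integral of $w\,\ee^{-\pi_1}\prod_l\pi_l^{v_l}$ is thus multiplied by $2^V(-1)^{L-V}2^{-L}=(-1/2)^{L-V}$. Both $c$ and $\kappa$ are divided by $4$, which completes the proof of (\ref{key}).

As an illustration, take $d=2$ and $\vec v=(2)$, $(3)$, $(2)^2$, $(4)$, $(2)(3)$, $(2)^3$. The recursion gives $M=1,4,20,20,144,1312$. Hence $N=1,4,5,20,60,41$, in agreement with the table in \cite{KS}.

\section{Oscillatory Contributions}

It remains to prove (\ref{k2final}). In $Z[AD|BC]$, perturbed and unperturbed orbits occur on both sides, and diagrams with any number of orbits contribute. We collect them in a matrix integral, as was done for $\psi=0$ in \cite{M09}. We then use a parametrization of Efetov's type\cite{EFETOV} at the point which corresponds to the Andreev--Altshuler saddle\cite{AA}. Again we begin with $\beta=1,2$.

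\subsection*{The matrix integral}

Consider a graded space with four summands of dimension $d$. Those labeled $A,B$ are even and those labeled $C,D$ are odd. Their projectors $P_a$ satisfy $\str P_a=d\varepsilon_a$. We put
\[
P=P_A+P_D,\qquad \Lambda=P_A+P_C,\qquad
{\cal B}=\begin{pmatrix}0&b\\ \tilde b&0\end{pmatrix},
\]
where the blocks of the supermatrix ${\cal B}$ refer to $P$ and $1-P$. For $d=1$, $b$ and $\tilde b$ are independent. For $d=2$ we equip the even summands with nondegenerate symmetric forms and the odd ones with symplectic forms. We require ${\cal B}$ to lie in the resulting orthosymplectic algebra, so that $\tilde b$ is a transpose of $b$.

Then $Z[AD|BC]=\int\dd{\cal B}\,\ee^{-S}$ with
\begin{equation}
\label{action}
S=\sum_{l\ge1}\frac1{dl}\sum_{a_i,a_i'}\omega\,
\str\big(P_{a_1}bP_{a_1'}\tilde b\cdots P_{a_l}bP_{a_l'}\tilde b\big).
\end{equation}
Indeed, with a fixed normalization of the flat measure, the Gaussian term $l=1$ gives the prefactor of (\ref{rules}) and the propagators $1/m_{aa'}$. The other terms give the encounters and the factor $1/{\cal A}(\vec v)$. Each closed index line gives $\str P_a$.

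Only the expansion of the integral for $s\to+\infty$ is needed. The commuting entries are those of $b_{AB}$, $b_{DC}$ and their counterparts in $\tilde b$. Let $x_i$ be the eigenvalues of $b_{AB}\tilde b_{BA}$. The matrix $\tilde b_{CD}b_{DC}$ is a multiple $r$ of the identity. We integrate over a real subspace on which $x_i,r\ge0$. For $d=1$, $x$ and $r$ are squared moduli. For $d=2$, the $x_i$ are the squared singular values of a real $2\times2$ matrix and $r$ is a sum of four squares.

The quadratic part of $S$ proportional to $s$ is $s(\sum_ix_i/d+r)$, which is positive. We may therefore insert a smooth cutoff equal to $1$ near the origin. It does not affect the expansion, and it allows changes of variables without boundary terms.

Introduce the projector $Q({\cal B})=(1+{\cal B})P(1+{\cal B})^{-1}$, and let ${\cal X}$ be the block of $Q-1$ on the range of $\Lambda$. The diagonal blocks of $Q-P$ are $\sum_{l\ge1}(b\tilde b)^l$ and $-\sum_{l\ge1}(\tilde bb)^l$. The part of (\ref{action}) containing the $s_a$ is thus
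\[
\frac1d\sum_as_a\str P_a(Q-P)
=s\Big(\frac{\str{\cal X}}d-1\Big)+\frac{\delta_1}d\str P_A(Q-1)-\frac{\delta_2}d\str P_BQ.
\]
A term $1-z^k$ of $\psi_k$ contributes
\begin{equation}
\label{jump}
\frac1d\ln\frac{\sdet(1-z^\Lambda bz^{-\Lambda}\tilde b)}{\sdet(1-b\tilde b)}
=\frac1d\ln\Big\{z^d\sdet[1+(1-z){\cal X}]\Big\}.
\end{equation}
To verify the equality, write the last superdeterminant as $\sdet[Q+z^\Lambda(1-Q)]$ and conjugate by $1+{\cal B}$. The matrix becomes triangular, with diagonal blocks $1$ and $(1-\tilde bb)^{-1}(z^\Lambda-\tilde bz^\Lambda b)$. Finally use $\str\Lambda(1-P)=-d$.

The term $\eta k^2$ follows from (\ref{jump}) by putting $z=\ee^{i\varphi}$ and applying $\eta\,\partial_\varphi^2$ at $\varphi=0$. It contributes $\eta\str({\cal X}+{\cal X}^2)/d$. Altogether,
\begin{equation}
\label{integrand}
\Big(\ee^{-s}\prod_mz_m\Big)\ee^{-S}=\ee^{-s\pi_1}\,\Phi\,
\exp\Big[-\frac{\delta_1}d\str P_A(Q-1)+\frac{\delta_2}d\str P_BQ\Big].
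\end{equation}
Here $\pi_1$ and $\Phi$ are taken at $(X,Y)$, where $X_i$ and $-Y$ are the eigenvalues of ${\cal X}$ in its even and odd sectors. The origin ${\cal B}=0$ corresponds to $X_i=0$, $Y=1$.

\subsection*{Integration over the anticommuting variables}

Let ${\cal B}_0$ be a matrix of the same form as ${\cal B}$ with only the commuting blocks. Let $\Xi_1$ have only the blocks $\xi,\tilde\xi$ at the positions $AC,CA$, and let $\Xi_2$ have only the blocks $\zeta,\tilde\zeta$ at $DB,BD$. We change variables by
\[
Q({\cal B})=u\,Q({\cal B}_0)\,u^{-1},\qquad u=u_1u_2,\qquad
u_j=(1+\Xi_j)(1-\Xi_j^2)^{-1/2}.
\]
The matrices $u_j$ commute with $\Lambda$, have unit superdeterminant, and are orthosymplectic if $d=2$. We have ${\cal B}={\cal B}_0$ when $\Xi_1=\Xi_2=0$, and ${\cal B}=\Xi_1+\Xi_2$ when ${\cal B}_0=0$. The change of variables is therefore regular at the origin. From now on $x_i$ and $r$ refer to ${\cal B}_0$. The eigenvalues of ${\cal X}$ depend only on them:
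\begin{equation}
\label{xy}
X_i=\frac{x_i}{1-x_i},\qquad Y=\frac1{1-r}\ge1.
\end{equation}

We first show that the Berezinian does not depend on $\Xi_1,\Xi_2$. Conjugation of $Q$ by a supermatrix $k$ acts as
\[
b\mapsto b'=(k_{11}b+k_{12})F_2^{-1},\qquad F_2=k_{21}b+k_{22}.
\]
Its differential is $\delta b\mapsto F_1\,\delta b\,F_2^{-1}$ with $F_1=k_{11}-b'k_{21}$, and $\sdet k=\sdet F_1\sdet F_2$. The Berezinian of this map is
\[
(\sdet F_1)^{\str(1-P)}(\sdet F_2)^{-\str P}.
\]
It equals $1$ whenever $\sdet k=1$ and the whole space has superdimension zero. The same holds for $\tilde b$, and also for $\Xi_1$ and $\Xi_2$, since the ranges of $\Lambda$ and $1-\Lambda$ have superdimension zero.

Now let $k$ be a matrix of the same form as $u$. Then $k\,u(\Xi)=u(\Xi')k_0$, where $\Xi'$ is the fractional linear image of $\Xi$ and $k_0$ preserves the four summands. The accompanying map ${\cal B}_0\mapsto k_0{\cal B}_0k_0^{-1}$ has unit determinant. Both $\dd{\cal B}$ and $\dd\Xi_1\dd\Xi_2\dd{\cal B}_0$ are thus invariant under $k$. Since $k=u(\Xi)$ maps $(0,{\cal B}_0)$ to $(\Xi,{\cal B}_0)$, the Berezinian may be evaluated at $\Xi_1=\Xi_2=0$.

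To first order at this point, the commuting blocks are unchanged and
\[
b_{AC}=\xi-b_{AB}\,\tilde\zeta\,b_{DC},\qquad
\tilde b_{BD}=\tilde\zeta-\tilde b_{BA}\,\xi\,\tilde b_{CD}.
\]
This linear map has the determinant $\prod_i(1-rx_i)^d$. For $d=2$ it accounts for all anticommuting variables. For $d=1$ the pair $(\tilde\xi,\zeta)$ gives a second equal factor. In both cases the Berezinian is $\prod_i(1-rx_i)^{-2}$.

Up to a constant, the radial part of $\dd{\cal B}_0$ is $\dd x\,\dd r$ for $d=1$ and $|x_1-x_2|(x_1x_2)^{-1/2}\,r\,\dd x\,\dd r$ for $d=2$. By (\ref{xy}),
\[
1-rx_i=\frac{X_i+Y}{(1+X_i)Y},
\]
and the product of the radial part and the Berezinian becomes $|W(X,Y)|\,\dd X\,\dd Y$.

The variables $\Xi_j$ enter (\ref{integrand}) only through the term with $\delta_j$. Since $\int\dd\Xi_j\,1=0$, the series $Z[AD|BC]$ is divisible by $\delta_1\delta_2$. To first order in $\delta_1$ we need the linear functional
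\[
F\mapsto\int\dd\Xi_1\,\str(P_Au_1Fu_1^{-1})
\]
of a block-diagonal matrix $F$ on the range of $\Lambda$. It is a combination of the traces of the two blocks. This is trivial for $d=1$, and for $d=2$ it follows from invariance under ${\rm O}(2)\times{\rm Sp}(2)$. The functional vanishes at $F=1$, so it is a multiple of $\str F$.

The integration over $\Xi_1$ therefore gives a constant times $\str{\cal X}=d\pi_1$. So does that over $\Xi_2$, because $\str(1-\Lambda)Q=-\str{\cal X}$. We conclude that
\begin{equation}
\label{radial}
\Big(\ee^{-s}\prod_mz_m\Big)[\delta_1\delta_2]Z[AD|BC]
\sim C_1\,c\int_{X_i>0,\,Y>1}\dd X\,\dd Y\;|W|\,\pi_1^2\,\ee^{-s\pi_1}\Phi
\end{equation}
to all orders in $1/s$. The integral is cut off outside a neighborhood of $X=0$, $Y=1$, and $C_1$ is a constant.

The leading order fixes $C_1$. The commuting variables give $(m_{AB}m_{DC})^{-d}\sim(-s^2)^{-d}$, and in the anticommuting integrals we may put ${\cal B}_0=0$. Set $\sigma=\tr(\xi\tilde\xi)/d$. For $d=1$ the integrand for $\Xi_1$ is the Gaussian $\ee^{-\delta_1\sigma}$, which gives $\delta_1$. For $d=2$ we have $\tilde\xi\xi=-\sigma$ and $\sigma^3=0$, so the integrand is $\exp[-\delta_1(\sigma-\sigma^2)]$. Its Gaussian part is normalized to give $\delta_1^2$, and the whole gives $\delta_1^2+2\delta_1$. The same results hold for $\Xi_2$.

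Apart from the factor $\ee^{-s}\prod_mz_m$, the left side of (\ref{radial}) thus starts with $(-1)^dd^2s^{-2d}$. The right side starts with $C_1/s^2$ for $d=1$, and for $d=2$ with
\[
\frac{C_1}{2s^2}\int_0^\infty\!\!\int_0^\infty
\frac{|X_1-X_2|}{\sqrt{X_1X_2}}\,\ee^{-s(X_1+X_2)/2}\,\dd X_1\dd X_2=\frac{4C_1}{s^4}.
\]
Hence $C_1=(-1)^d$. The right side of (\ref{radial}) is then the expansion of the Laplace integral of $(-1)^dR$ at $\tau=1$. By Watson's lemma, (\ref{k2final}) follows for $\beta=1,2$.

\subsection*{The symplectic class}

We extend the duality of \cite{BRAUN} to nonzero $\psi$. By (\ref{rules}), the series for $\beta=4$ is obtained from that for $\beta=1$ by reversing all $\varepsilon_a$ and multiplying all $s_a$ and $\psi_k$ by $-2$. In $Z[AD|BC]$ the reversal is undone by the renaming $A\leftrightarrow D$, $B\leftrightarrow C$, which also replaces $e_a$ by $1-e_a$. The net substitution in the orthogonal series is
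\[
s\to2(s+\delta_1+\delta_2),\qquad
(\delta_1,\delta_2)\to(-2\delta_2,-2\delta_1),\qquad
\psi_k\to-2\psi_{-k}.
\]
Since the series is divisible by $\delta_1\delta_2$, we may use $s\to2s$. The factor $4$ from the second substitution cancels $q^{-2}$ in (\ref{laplace}).

The action is linear in $\psi$, so the derivation of (\ref{radial}) also applies to $-2\psi_{-k}$. The ratio $\Phi/\prod_mz_m$ is then evaluated at $1/z_m$ and raised to the power $-2$. We write the orthogonal integration variables as $(Y_1-1,\,Y_2-1;\,1+X)$. Direct substitution gives
\[
|W^{(1)}|=|W^{(4)}|,\qquad \pi_1^{(1)}=\tfrac12\pi_1^{(4)},\qquad
\bigg[\frac{\Phi^{(1)}}{\prod_mz_m}\bigg]^{-2}_{z_m\to1/z_m}=\frac{\Phi^{(4)}}{\prod_mz_m^2},
\]
with the right sides taken at $(X;Y_1,Y_2)$. As $c^{(1)}/4=c^{(4)}$, the second term of (\ref{rs}) contributes to (\ref{laplace}) the expansion of
\[
c^{(4)}\int_{X>0,\,Y_j>1}\dd X\,\dd Y\;|W^{(4)}|\,\big(\pi_1^{(4)}\big)^2\,
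\ee^{-s\pi_1^{(4)}}\Phi^{(4)}
\]
at $X=0$, $Y_1=Y_2=1$. This is (\ref{k2final}) for $\beta=4$, and the proof of (\ref{main}) is complete.

Correlations among three or more parameter values are not covered here. The diagram rules extend to them at once, but the action then no longer depends on the eigenvalues of a single block of $Q$.

\end{document}
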